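\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[width=6.4in,height=8.5in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\db}{\overline\partial}
\newcommand{\cO}{\mathscr O}
\newcommand{\cC}{\mathscr C}
\newcommand{\cA}{\mathscr A}
\newcommand{\cF}{\mathscr F}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Almost holomorphic line bundles and Morse inequalities]{Sequences of almost holomorphic line bundles and transcendental Morse inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
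On an arbitrary compact complex manifold, we show that the sections of a sequence of line bundles prequantizing a real $(1,1)$-class localize, with exponential precision, on a set where this class is K\"ahler. This reduces the volume inequality in Demailly's transcendental Morse conjecture, for all compact complex manifolds, to a question about open K\"ahler manifolds. That question is left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

In order to approximate non-integral positive currents by zeros of sections, Coman, Ma and Marinescu \cite{CMM17} replaced the powers of one line bundle by a sequence of holomorphic line bundles. The classes reached in this way are limits of rational $(1,1)$-classes. For the remaining classes one has to use line bundles which are only almost holomorphic. The basic problem is then to obtain a closed positive current from their sections, and the expected answer is Demailly's transcendental Morse conjecture.

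Let $\alpha$ be a smooth closed real $(1,1)$-form on a compact complex manifold $X$ of dimension $n$. Let $X(\alpha,q)$ be the set where $\alpha$ is nondegenerate with $q$ negative eigenvalues. For $U\subset X$ open, put
\[
M_q(\alpha,U)=\int_{U\cap X(\alpha,q)}|\alpha^n|,\qquad M_q(\alpha)=M_q(\alpha,X),\qquad M(\alpha)=M_0(\alpha)-M_1(\alpha).
\]
Following Boucksom \cite{Bo02}, let $\Vol(\alpha)$ be the supremum of $\int_XT_{ac}^n$ over the closed positive currents $T$ in the Bott--Chern class of $\alpha$, and $0$ if there is none. The conjecture \cite[Conjecture 10.1(i)]{BDPP} predicts that
\begin{equation}\label{e:conj}
\Vol(\alpha)\geq M(\alpha),
\end{equation}
and that the class contains a K\"ahler current when $M(\alpha)>0$.

For integral classes \eqref{e:conj} follows from the holomorphic Morse inequalities \cite{D85}. Laeng \cite{La02} constructed the expected number of sections of almost holomorphic bundles, with a polynomially small error in the $\db$-equation (see also \cite{Po13}). The weak form of the conjecture, for differences of nef classes, was proved by Witt Nystr\"om \cite{WN19} on projective manifolds and by Tosatti \cite{To26} on K\"ahler manifolds.

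The closest work to the present one is by Liu, Ma, Marinescu and Qin \cite{LMMQ}. They prove \eqref{e:conj} on a compact K\"ahler manifold if all classes of $H^2(X,\cO)$ vanish outside a divisor, possibly after pull-back to a projective bundle. They deduce the conjecture for projective manifolds, for K\"ahler threefolds and, under a nonvanishing hypothesis, for Fujiki's class $\mathcal C$. These results assume from the start that $X$ is bimeromorphic to a K\"ahler manifold. Here we make no such assumption and work in the following setting:

\smallskip

(A) $(X,\omega)$ is a compact connected Hermitian manifold of dimension $n\geq2$, and $\alpha$ is a smooth closed real $(1,1)$-form on $X$.

\smallskip

(B) $(L_p,h_p,\nabla_p)$, $p\geq1$, are smooth Hermitian line bundles on $X$ with unitary connections, and the forms $c_1(L_p,\nabla_p)-p\alpha$ are uniformly bounded.

\smallskip

We write $\db_p$ for the $(0,1)$-part of $\nabla_p$, and $\|\cdot\|_Y$ for the $L^2$ norm over $Y\subset X$, with $\|\cdot\|=\|\cdot\|_X$. We use $dd^c=\frac i\pi\partial\db$ and set $\alpha_w=\alpha+dd^cw$. A compact set $K\subset X$, possibly empty, is called an \emph{$\alpha$-K\"ahler level set} if there is $w\in\cC^\infty(X,\R)$ such that
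\[
K=\{w\geq0\},\qquad \alpha_w>0\ \text{ on }K.
\]
Thus the class of $\alpha$ is K\"ahler near $K$. Our first result holds with no further hypothesis.

\begin{Theorem}\label{T:loc}
Assume (A) and let $h,\delta>0$. There exist an $\alpha$-K\"ahler level set $K$ and a constant $C$ with the following property. For every sequence verifying (B) and all large $p$, the estimate
\begin{equation}\label{e:loc}
\|s\|_{X\setminus K}\leq C\big(\|\db_ps\|+e^{-hp}\|s\|\big)
\end{equation}
holds on a subspace of $\cC^\infty(X,L_p)$ of codimension at most $\delta p^n/n!$.
\end{Theorem}

Consequently the failure of $\db_p^{\,2}=0$ matters only on $K$. To describe it, let $\Lambda(\alpha)$ be the smallest subspace of $H^2(X,\R)$ which is defined over $\Q$ and contains the class of $\alpha$. Let $\Ob(\alpha)$ be its image in $H^2(X,\cO)$. Consider the condition:

\smallskip

(C) For every $\alpha$-K\"ahler level set $K$ there are a holomorphic vector bundle $E$ on $X$, with projectivization $\pi:Z\to X$, and a quasi-plurisubharmonic function $\rho$ near $\pi^{-1}(K)$, such that for every $t$ the classes of $\pi^*\Ob(\alpha)$ vanish on some neighborhood of $\pi^{-1}(K)\cap\{\rho\geq-t\}$.

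\smallskip

The case $Z=X$ is allowed, and $E,\rho$ may depend on $K$.

\begin{Theorem}\label{T:morse}
If $(X,\alpha)$ verifies (A) and (C), then:

\smallskip

(i) $M(\alpha)\leq M_0(\alpha_f)$ for every $f\in\cC^\infty(X,\R)$.

\smallskip

(ii) If $M(\alpha)>0$, the class of $\alpha$ contains a closed positive current $T$ with $\int_XT_{ac}^n\geq M(\alpha)$. In particular \eqref{e:conj} holds.
\end{Theorem}

In comparison with \cite{LMMQ}, the manifold is arbitrary, the divisor is replaced by a pluripolar set, and nothing is required outside the K\"ahler level sets. The last point gives the following reduction.

\begin{Corollary}\label{C:red}
Suppose that for every K\"ahler manifold $(Y,\kappa)$, not necessarily compact, and every compact $K\subset Y$, there is a quasi-plurisubharmonic function $\rho$ near $K$ with the following property: for each $t$, the de Rham class of $\kappa$ is a real combination of first Chern classes of holomorphic line bundles on some neighborhood of $K\cap\{\rho\geq-t\}$. Then \eqref{e:conj} holds on every compact complex manifold.
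\end{Corollary}

These results fall short of the conjecture in two respects. We do not know whether (C), or the hypothesis of Corollary \ref{C:red}, is always satisfied. The main obstacle is that $K$ may have pseudoconcave boundary. Moreover, we obtain a current of positive volume but not a K\"ahler current.

Section \ref{S:prelim} collects tools from pluripotential and spectral theory. Theorem \ref{T:loc}, which is the main new ingredient, is proved in Section \ref{S:loc}. Theorem \ref{T:morse} is proved in Section \ref{S:morse}. The comparison of spectral spaces for two metrics, the passage to a projective bundle and the trace equation used there appear in \cite{LMMQ} in the K\"ahler case. Section \ref{S:appl} contains the proof of Corollary \ref{C:red} and some situations in which (C) can be checked.

\section{Preliminaries}\label{S:prelim}

Throughout, $m:\R\to[0,\infty)$ is a fixed smooth convex function with $m(x)=0$ for $x\leq0$ and $m(x)=x-1$ for $x\geq2$. Thus $0\leq m'\leq1$ and $m(x)\geq x-1$.

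\subsection{Quasi-plurisubharmonic functions}\label{SS:psh}
We abbreviate plurisubharmonic to psh. Quasi-psh functions are understood to be locally integrable. A family of smooth functions $v$ is called \emph{controlled} if $|v|\leq A$ and $A\omega+dd^cv\geq0$ for a common constant $A$. We use the following standard facts.

\smallskip

(P1) \emph{Chern--Levine--Nirenberg inequality} \cite[Chapter 3]{GZ17}. Fix $A$, an open set $Y\subset X$, a compact $Y'\subset Y$ and a quasi-psh function $\rho$ on $Y$. The integrals
\[
\int_{Y'}(1+|\rho|)\,(A\omega+dd^cv_1)\wedge\ldots\wedge(A\omega+dd^cv_k)\wedge\omega^{n-k}
\]
are uniformly bounded for $v_i$ controlled on $Y$ with constant $A$.

\smallskip

(P2) \emph{Convergence in capacity} \cite{BT82}, \cite[Chapter 4]{GZ17}. Let $V_j$ be an increasing controlled sequence on $X$, and let $W$ be the upper semicontinuous regularization of its limit. For every controlled sequence $v_j$ and every $t>0$,
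\[
\int_{\{W-V_j>t\}}(A\omega+dd^cv_j)^n\to0.
\]

(P3) \emph{Regularization.} If $w$ is continuous on an open set and $\alpha_w\geq\varepsilon\omega$ there, with $\varepsilon>0$, then $w$ is a uniform limit of smooth functions $w'$ with $\alpha_{w'}>0$ \cite{Ri68}, \cite[Lemma 2.15]{D92}. If $v$ is bounded and $dd^cv\geq-A\omega$, then on every relatively compact open subset $v$ is a decreasing limit of smooth functions $v_j$ with $dd^cv_j\geq-(A+1)\omega$ \cite[Theorem 2]{BK07}.

\smallskip

(P4) \emph{Cherrier's theorem} \cite{Ch87}. Given a Hermitian form $\beta$ on $X$, a smooth function $g$ and $\lambda>0$, there is a smooth function $u$ with $\beta+dd^cu>0$ and
\[
(\beta+dd^cu)^n=e^{\lambda(u-g)}\beta^n.
\]

\subsection{Morse integrals and volume}\label{SS:vol}
The next lemma is the argument of \cite[Section 5]{LMMQ}, combined with the separation argument of \cite[Proposition 2.3]{To26}.

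\begin{Lemma}\label{L:vol}
If $v:=\inf_fM_0(\alpha_f)>0$, then the class of $\alpha$ contains a closed positive current $T$ with $\int_XT_{ac}^n\geq v$.
\end{Lemma}

\begin{proof}
We may assume that $\omega$ is Gauduchon. Fix a smooth volume form $\mu$ of mass one. Given a Gauduchon metric $\chi$, set $g=(\mu/\chi^n)^{1/n}$ and solve the linear equation $\alpha_f\wedge\chi^{n-1}=ag\chi^n$ for a function $f$ and a constant $a$. Since $M_0(\alpha_f)>0$ we have $a>0$. The inequality between arithmetic and geometric means gives $\alpha_f^n\leq a^n\mu$ on $X(\alpha_f,0)$, so $a^n\geq v$. Hence the form $T_\chi=v^{1/n}g\chi$ satisfies
\begin{equation}\label{e:gaud}
T_\chi^n=v\mu,\qquad\int_X(T_\chi-\alpha)\wedge\chi^{n-1}\leq0.
\end{equation}

Let $\mathcal P$ be the set of positive $(1,1)$-currents $T$ with $T_{ac}^n\geq v\mu$. It is convex and weakly closed \cite[Proposition 2.1]{Bo02}. The affine space $\mathcal Q$ of real currents in the class of $\alpha$ is weakly closed, by the duality between Bott--Chern and Aeppli cohomology. Its elements have the same integral against $\omega^{n-1}$, and the subsets of $\mathcal P$ defined by a mass bound are compact. Therefore $\mathcal P-\mathcal Q$ is closed.

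If $\mathcal P\cap\mathcal Q=\emptyset$, the Hahn--Banach theorem gives a smooth real form $\sigma$ with $\int_X(T-T')\wedge\sigma\geq1$ for all $T\in\mathcal P$, $T'\in\mathcal Q$. Such a form is semipositive and $dd^c$-closed. For small $\varepsilon>0$, the Gauduchon metric defined by $\chi^{n-1}=\sigma+\varepsilon\omega^{n-1}$ then contradicts \eqref{e:gaud}.
\end{proof}

Let $\pi:Z\to X$ be the projectivization of a holomorphic vector bundle of rank $k+1$. Let $\xi$ be a Chern form of $\cO_Z(1)$ which is positive on the fibers, with $\xi=0$ if $k=0$.

\begin{Lemma}\label{L:adiab}
For every open $U\subset X$ and every $q$ we have, as $\eta\searrow0$,
\[
M_q\big(\pi^*\alpha+\eta\xi,\pi^{-1}(U)\big)=\tbinom{n+k}{k}\,\eta^k\big(M_q(\alpha,U)+o(1)\big).
\]
\end{Lemma}

\begin{proof}
Split the tangent bundle of $Z$ into its vertical part and the $\xi$-orthogonal complement. The form $\pi^*\alpha+\eta\xi$ is then block diagonal. Its vertical block $\eta\xi$ is positive, and its horizontal block tends uniformly to $\pi^*\alpha$. The function equal to $|\det|$ on Hermitian matrices of index $q$, and to $0$ elsewhere, is continuous. It remains to integrate along the fibers.
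\end{proof}

\subsection{Spectral estimates}\label{SS:spec}
Assume (A)--(B). For an $L_p$-valued $(0,q)$-form $u$, put $Q_p(u)=\|\db_pu\|^2+\|\db_p^{\,*}u\|^2$.

\begin{Lemma}\label{L:weyl}
(i) Let $S$ be a compact subset of an open set $U\subset X$, and let $\delta>M_q(\alpha,U)$. There is $\lambda>0$ such that, for large $p$, the inequality $Q_p(u)\geq\lambda p\|u\|^2$ holds on a subspace of codimension at most $\delta p^n/n!$ of the smooth $(0,q)$-forms supported in $S$.

(ii) For every $\lambda>0$, the operator $\db_p^{\,*}\db_p$ on sections has at least $(M_0(\alpha)-o(1))p^n/n!$ eigenvalues not exceeding $\lambda p$.
\end{Lemma}

\begin{proof}
We recall Demailly's theorem \cite{D85}, \cite[Section 3.2.2]{MM07}. Consider the powers of a holomorphic Hermitian line bundle with Chern form $\alpha$, and a relatively compact open set $D$ with smooth boundary. Let $N_q(p,\lambda)$ be the number of Dirichlet eigenvalues $\leq\lambda p$ of the Kodaira Laplacian on $(0,q)$-forms on $D$. Then both the upper and the lower limit of $n!\,p^{-n}N_q(p,\lambda)$, as $p\to\infty$, tend to $M_q(\alpha,D)$ as $\lambda\searrow0$.

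On a coordinate ball write $\alpha=dd^c\varphi$. By the Poincar\'e lemma, $L_p$ is unitarily isomorphic there to the trivial bundle with metric $e^{-2p\varphi}$, in such a way that $\nabla_p$ differs from the Chern connection by a uniformly bounded $1$-form. So, for forms supported in the ball, $Q_p$ and the quadratic form of the Kodaira Laplacian are each bounded by twice the other plus $C\|u\|^2$.

For (i), cover $S$ by finitely many such sets $D_i\subset U$, each inside a ball, with overlaps so small that $\sum M_q(\alpha,D_i)<\delta$. Choose $\theta_i\in\cC_0^\infty(D_i)$ with $\sum\theta_i^2=1$ on $S$. Require each $\theta_iu$ to be orthogonal to the low Dirichlet eigenforms of $D_i$, and use $\sum Q_p(\theta_iu)\leq2Q_p(u)+C\|u\|^2$.

For (ii), take disjoint sets $D_i$ whose union has almost full measure, and apply the min-max principle to their low Dirichlet eigenfunctions.
\end{proof}

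If $V$ is smooth, the connections $\nabla_p-2p\,\partial V$ are unitary for $h_pe^{-2pV}$. They verify (B) with $\alpha_V$ in place of $\alpha$, and their $(0,1)$-part is still $\db_p$. Applying Lemma \ref{L:weyl}(i) to $\theta s$ we obtain:

\begin{Lemma}\label{L:weight}
Let $V\in\cC^\infty(X,\R)$, $\theta\in\cC^\infty_0(U)$ and $\delta>M_0(\alpha_V,U)$. For large $p$, the inequality
\[
\|e^{-pV}\theta s\|\leq\|e^{-pV}\theta\,\db_ps\|+\|e^{-pV}s\,\db\theta\|
\]
holds on a subspace of $\cC^\infty(X,L_p)$ of codimension at most $\delta p^n/n!$.
\end{Lemma}

\section{Proof of Theorem \ref{T:loc}}\label{S:loc}

We shall apply Lemma \ref{L:weight} to a weight which is almost maximal among the functions that are strictly $\alpha$-psh wherever they are nonnegative. Such a weight has a small Morse integral, but it dips slightly below zero, which costs a small exponential factor. The first lemma gives enough room to remove that factor.

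Fix a smooth embedding of $X$ into a Euclidean space, and let $|x-y|$ be the induced distance. Fix also $C_0\geq1$ with $-C_0\omega\leq\alpha\leq C_0\omega$.

\begin{Lemma}\label{L:enlarge}
Given $\varepsilon\in(0,1)$ and $H>0$, there is $r>0$ with the following property. If $V$ is smooth, $V\leq H$ and $\alpha_V>\varepsilon\omega$ on $\{V\geq0\}$, then the closed $r$-neighborhood of $\{V\geq0\}$ lies in an $\alpha$-K\"ahler level set.
\end{Lemma}

\begin{proof}
We use a logarithmic sup-convolution, in the spirit of the regularizations of Kiselman and Demailly. For $\sigma,r\in(0,1)$ to be chosen, set
\[
g(x,y)=\sigma\,m\Big(\log\frac{|x-y|}{r}\Big),\qquad w(x)=\max_{y\in X}\big(V(y)-g(x,y)\big).
\]
The function $g$ is smooth and nonnegative, and it vanishes when $|x-y|\leq r$. So $w$ is continuous, and $w\geq0$ on the closed $r$-neighborhood of $\{V\geq0\}$.

Choose $c\in(0,1)$ such that $\alpha_V\geq\varepsilon\omega$ on $\{V\geq-c\}$. Suppose that $w(x_0)>-c$ and that the maximum is attained at $y_0$. Then $V(y_0)>-c$ and $g(x_0,y_0)\leq H+1$, so
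\[
|x_0-y_0|\leq r_1:=r\,e^{1+(H+1)/\sigma}.
\]
If $r_1$ is small, both points lie well inside one chart of a fixed finite atlas. In that chart write $y_0=x_0+v$, and put
\[
\ell(x)=V(x+v)-g(x,x+v).
\]
Then $\ell\leq w$ near $x_0$, with equality at $x_0$.

In the ambient Euclidean space, the difference of the points $x+v$ and $x$ equals $A(x,v)v$, where the matrix $A$ is smooth and uniformly injective. Hence the first and second derivatives in $x$ of the logarithm of their distance are bounded uniformly in $v\neq0$. Therefore the second derivatives of $g(x,x+v)$ are $O(\sigma)$. Since translation preserves the complex Hessian of $V$, we get
\[
\alpha_\ell\geq(\varepsilon-Cr_1-C\sigma)\,\omega\quad\text{at }x_0,
\]
where $C$ is independent of $V$. Choose first $\sigma$ and then $r$ so that $C(r_1+\sigma)\leq\varepsilon/2$.

Any $\cC^2$ function touching $w$ from above at $x_0$ has Hessian at least that of $\ell$ there. By the viscosity characterization of plurisubharmonicity, $\alpha_w\geq\varepsilon\omega/2$ on the open set $\{w>-c\}$. By (P3) and a partition of unity, there is a smooth $w'$ on $X$ with $|w'-w|<c/4$ and $\alpha_{w'}>0$ on $\{w\geq-c/2\}$. The set $\{w'+c/4\geq0\}$ contains $\{w\geq0\}$ and is contained in $\{w\geq-c/2\}$. It is the required level set.
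\end{proof}

Let $H\geq4$ and $\varepsilon,\tau\in(0,1)$. Fix a smooth nonincreasing function $b$ on $\R$ with $b=C_0+2$ on $(-\infty,-\tau]$ and $b=0$ on $[0,\infty)$. Define
\[
\beta(V)=\alpha_V+(b(V)-\varepsilon)\,\omega,\qquad
\cA=\{V\in\cC^\infty(X,\R):\ -\tau\leq V<H,\ \beta(V)>0\}.
\]
The family $\cA$ is controlled, with a constant depending only on $H$ and $C_0$.

The inequality $\beta(V)>0$ is preserved by regularized maxima with a sufficiently small parameter. Indeed, the complex Hessian of a regularized maximum dominates a convex combination of the Hessians of those functions whose values are close to the maximum, and $b$ is uniformly continuous.

\begin{Lemma}\label{L:max}
For every $V_1\in\cA$ there is an increasing sequence $V_j\in\cA$, starting with $V_1$, such that
\[
\lim_{j\to\infty}\int_{\{V_j<H-2\}}\beta(V_j)^n=0.
\]
\end{Lemma}

\begin{proof}
Using regularized maxima, choose $V_j\in\cA$ increasing and such that $\int_XV_j\,\omega^n$ tends to the supremum of this integral over $\cA$. Let $W$ be the upper semicontinuous regularization of $\lim V_j$. For $V\in\cA$ we have $\int_X(V-V_j)_+\,\omega^n\to0$. Thus $V\leq W$ almost everywhere, and hence
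\begin{equation}\label{e:max}
V\leq W\ \text{ on }X,\quad\text{for all }V\in\cA.
\end{equation}

Write $\beta_j=\beta(V_j)$, and let $L$ be the Lipschitz constant of $b$. Every point has a small coordinate ball $B$ around it which carries a function $q\in\cC^\infty(\overline B)$ with
\[
dd^cq\geq2L\omega,\qquad-1/4\leq q\leq-1/8.
\]
Take cut-off functions $\chi_1,\chi_2\in\cC^\infty_0(B)$ with $\chi_1=1$ on $\supp\chi_2$. Take cut-off functions $\vartheta_1,\vartheta_2$ on $\R$ with
\[
\vartheta_2=1\text{ on }(-\infty,H-2],\qquad\vartheta_1=1\text{ on }\supp\vartheta_2,\qquad\vartheta_1=0\text{ on }[H-1,\infty).
\]
All cut-off functions take values in $[0,1]$. Set $F_j=\chi_2\,\vartheta_2(V_j)$. By compactness of $X$, it is enough to show that $\int_XF_j\beta_j^n\to0$.

\smallskip

\emph{Step 1. A competitor.} Fix $t\in(0,1)$ and put $g_j=t\chi_1\vartheta_1(V_j)$. As in Berman's approximation of envelopes \cite{Be19}, we use (P4) to solve
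\[
(\beta_j+dd^cu_j)^n=e^{\lambda_j(u_j-g_j)}\beta_j^n.
\]
At a minimum of $u_j$ the equation gives $u_j\geq g_j\geq0$. At a maximum of $u_j-g_j$ it bounds $e^{\lambda_j(u_j-g_j)}$ independently of $\lambda_j$. So we can take $\lambda_j$ so large that
\[
0\leq u_j\leq g_j+t/16,\qquad e^{-\lambda_jt/4}\leq t.
\]
The functions $v_j=V_j+u_j$ are controlled uniformly in $j$ and $t$.

On $\overline B$ consider $V'=V_j+u_j+tq$. We have $V'\leq V_j+t$, hence $b(V')\geq b(V_j)-Lt$ and
\[
\beta(V')\geq\beta_j+dd^cu_j+t\,dd^cq-Lt\,\omega>0.
\]
Where $g_j=0$ we have $V'\leq V_j-t/16$. This holds near $\partial B$ and on $\{V_j\geq H-1\}$, so in particular $V'<H$. A regularized maximum of $V_j$ and $V'$, extended by $V_j$ outside $B$, therefore belongs to $\cA$. By \eqref{e:max},
\begin{equation}\label{e:comp}
u_j\leq W-V_j+t/4\quad\text{on }B.
\end{equation}

On $\supp F_j$ we have $g_j=t$. At the points of this set where $u_j\leq3t/4$, the equation gives $(\beta_j+dd^cu_j)^n\leq t\beta_j^n$. By \eqref{e:comp}, the other points lie in $\{W-V_j>t/2\}$. Since $0<\beta_j+dd^cu_j\leq A\omega+dd^cv_j$ for a uniform $A$, (P1) and (P2) yield
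\begin{equation}\label{e:step1}
\limsup_{j\to\infty}\int_XF_j\,(\beta_j+dd^cu_j)^n\leq Ct.
\end{equation}
Here and below, $C$ is independent of $j$ and $t$.

\smallskip

\emph{Step 2. Comparison of the masses.} Let $\Theta_j=\sum_{a=0}^{n-1}(\beta_j+dd^cu_j)^a\wedge\beta_j^{n-1-a}$. Then
\[
\int_XF_j\big((\beta_j+dd^cu_j)^n-\beta_j^n\big)=\int_Xu_j\,dd^c(F_j\Theta_j).
\]
The form $F_j\Theta_j$ is a finite sum of terms $\phi(V_j)\,\zeta\wedge(dd^cV_j)^a\wedge(dd^cv_j)^{a'}$, where the smooth functions $\phi$ and the smooth forms $\zeta$ do not depend on $j$ or $t$. When $dd^c$ is applied, it acts only on $\phi(V_j)\zeta$.

Put $\omega_j=A\omega+dd^cV_j$ and $\omega_j'=A\omega+dd^cv_j$. By the Cauchy--Schwarz inequality, $|dd^c(F_j\Theta_j)|$ is bounded by a constant times a sum of forms
\[
(\omega+\omega_j+dV_j\wedge d^cV_j)\wedge\omega_j^a\wedge(\omega'_j)^{a'}\wedge\omega^{n-1-a-a'}.
\]
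The functions $e^{V_j}$ are controlled, and $dV_j\wedge d^cV_j\leq e^{-V_j}dd^ce^{V_j}+A\omega$. So these forms have bounded mass by (P1). Since $|u_j|\leq2t$, the difference of the two masses is $O(t)$. Together with \eqref{e:step1} this gives $\limsup\int_XF_j\beta_j^n\leq Ct$. We conclude by letting $t\to0$.
\end{proof}

\begin{Proposition}\label{P:weights}
Given $h,\delta>0$, there exist an $\alpha$-K\"ahler level set $K$, a number $\tau>0$, smooth functions $V,\psi$ on $X$, open sets $U_1,U_2$ and cut-off functions $\theta_i\in\cC^\infty_0(U_i)$ such that:

\smallskip

(i) $M_0(\alpha_V,U_1)+M_0(\alpha_\psi,U_2)<\delta$;

(ii) $V\geq-\tau$ on $X$, $V\geq h$ on $\supp d\theta_1$, and on $U_2$ we have $V\leq0$ and $\theta_1=1$;

(iii) $\psi\geq0$ on $X$, $\psi=\tau$ on $\supp d\theta_2$, and on $X\setminus K$ we have $\psi=0$ and $\theta_2=1$.
\end{Proposition}

\begin{proof}
Set $H=h+4$. The parameters are chosen in the order $\varepsilon,r,\tau,V$.

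For $V\in\cA$ we have $\alpha_V\leq\beta(V)+\varepsilon\omega$. By (P1),
\begin{equation}\label{e:mass}
M_0(\alpha_V,\{V<H-2\})\leq\int_{\{V<H-2\}}\beta(V)^n+C_1\varepsilon,
\end{equation}
where $C_1$ does not depend on $\varepsilon$, $\tau$ or $b$. Choose $\varepsilon$ so that
\[
C_1\varepsilon+4\varepsilon(C_0+1)^{n-1}\int_X\omega^n<\delta/2,
\]
and let $r=r(\varepsilon,H)$ be given by Lemma \ref{L:enlarge}.

For any compact set $K_0\subset X$ there is a cut-off function $\chi_0$ which equals $1$ on the $r/3$-neighborhood of $K_0$, vanishes outside its $2r/3$-neighborhood, and satisfies $\pm dd^c\chi_0\leq C_r\omega$. The constant $C_r$ is independent of $K_0$. Fix also a cut-off function $\chi$, supported in $\{\alpha>2\varepsilon\omega\}$ and equal to $1$ on $\{\alpha\geq3\varepsilon\omega\}$.

Choose $\tau$ so small that $C_r\tau\leq\varepsilon$ and $2\tau\,dd^c\chi>-\varepsilon\omega$. Then $V_1=-\tau+2\tau\chi$ belongs to $\cA$. By Lemma \ref{L:max} there is $V\in\cA$ with $V\geq V_1$ for which the integral in \eqref{e:mass} is less than $\delta/2$. Put
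\[
K_0=\{V\geq0\},\qquad U_1=\{V<H-2\},\qquad U_2=\{V<0\},\qquad\psi=\tau\chi_0.
\]

Since $V\geq V_1$, the smallest eigenvalue of $\alpha$ is less than $3\varepsilon$ on $U_2$. So the smallest eigenvalue of $\alpha_\psi$ is less than $4\varepsilon$ there, while all its eigenvalues are at most $C_0+1$. Together with \eqref{e:mass}, this proves (i).

Let $\theta_1$ be a function of $V$ equal to $1$ where $V\leq h$ and to $0$ where $V\geq h+1$. Let $\theta_2$ vanish near $K_0$ and equal $1$ outside the $r/4$-neighborhood of $K_0$. Finally, $\alpha_V>\varepsilon\omega$ on $K_0$, so Lemma \ref{L:enlarge} gives an $\alpha$-K\"ahler level set $K$ containing the $r$-neighborhood of $K_0$. Properties (ii) and (iii) follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:loc}]
Apply Lemma \ref{L:weight} to $(V,\theta_1,U_1)$ and to $(\psi,\theta_2,U_2)$. By Proposition \ref{P:weights}, on a subspace of codimension at most $\delta p^n/n!$ we have both
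\begin{align*}
\|s\|_{U_2}&\leq\|e^{-pV}\theta_1s\|\leq e^{\tau p}\|\db_ps\|+Ce^{-hp}\|s\|,\\
\|s\|_{X\setminus K}&\leq\|e^{-p\psi}\theta_2s\|\leq\|\db_ps\|+Ce^{-\tau p}\|s\|_{U_2}.
\end{align*}
Substituting the first inequality in the second gives \eqref{e:loc}.
\end{proof}

\section{Proof of Theorem \ref{T:morse}}\label{S:morse}

Assume (A)--(B). We call a set $Y\subset X$ \emph{$(h,\delta)$-negligible} if there is $C$ such that, for large $p$,
\[
\|s\|_Y\leq C\big(\|\db_ps\|+e^{-hp}\|s\|\big)
\]
on a subspace of $\cC^\infty(X,L_p)$ of codimension at most $\delta p^n/n!$. The union of an $(h,\delta)$-negligible set and an $(h,\delta')$-negligible set is $(h,\delta+\delta')$-negligible.

\begin{Lemma}\label{L:polar}
Let $\rho$ be quasi-psh near a compact set $K\subset X$, and let $h,\delta>0$. There is $t$ such that every compact set $S\subset K\cap\{\rho<-t\}$ is $(h,\delta)$-negligible, for every sequence verifying (B).
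\end{Lemma}

\begin{proof}
Choose an open set $Y\supset K$ which is relatively compact in the domain of $\rho$. We may assume that $\rho\leq0$ on $\overline Y$. Take a cut-off function $\chi\in\cC_0^\infty(Y)$ with $\chi=1$ on $K$. Put $H=h+4$ and $t=(H+1)/\varepsilon$, where $\varepsilon\in(0,1)$ will be small.

The function $\max\{\varepsilon\rho,-H-1\}$ equals $-H-1$ on $S$. By (P3) and Dini's theorem it is bounded above by a smooth function $v$ on $Y$ such that $v<-H$ on $S$. We can take $v$ controlled independently of $\varepsilon$ and $S$. Set
\[
V=m(v+H)+H(1-\chi),\qquad U=\{x\in Y:V(x)<h+1\}.
\]
Then $V\geq0$, $V=0$ on $S$, and $V$ is controlled on $Y$ independently of $\varepsilon$ and $S$. Moreover $U\subset\supp\chi$. On $U$ we have $v<-2$, hence $\rho<-2/\varepsilon$. By (P1),
\[
M_0(\alpha_V,U)\leq\frac\varepsilon2\int_{\supp\chi}|\rho|\,(A\omega+dd^cV)^n\leq C\varepsilon,
\]
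which is less than $\delta$ for small $\varepsilon$.

Modify $V$ away from $\supp\chi$ so that it is smooth on $X$. Choose a cut-off function $\theta\in\cC_0^\infty(U)$ equal to $1$ on $U\cap\{V\leq h\}$. Lemma \ref{L:weight} gives the result.
\end{proof}

\begin{Lemma}\label{L:compare}
Let $f$ be smooth and $h=\osc f+1$. If the $(0,2)$-parts of all the forms $c_1(L_p,\nabla_p)$ vanish outside an $(h,\delta)$-negligible set $Y$, then $M(\alpha)\leq M_0(\alpha_f)+\delta$.
\end{Lemma}

\begin{proof}
The operator $\db_p^{\,2}$ is multiplication by the $(0,2)$-part of the curvature, so $\|\db_p^{\,2}s\|\leq C\|s\|_Y$ by (B).

Fix $\delta_1>M_1(\alpha)$. Let $\lambda$ be given by Lemma \ref{L:weyl}(i) for $q=1$ and $S=U=X$. Let $\mathcal H_p$ be spanned by the eigensections of $\db_p^{\,*}\db_p$ with eigenvalue at most $\lambda p/2$. Let $\mathcal W_p\subset\mathcal H_p$ consist of the sections $s$ which lie in the subspace attached to the negligible set $Y$, and for which $\db_ps$ lies in the subspace of Lemma \ref{L:weyl}(i). By Lemma \ref{L:weyl}(ii),
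\[
\dim\mathcal W_p\geq\big(M_0(\alpha)-\delta_1-\delta-o(1)\big)\,p^n/n!\,.
\]
For $s\in\mathcal W_p$,
\[
\lambda p\|\db_ps\|^2\leq\|\db_p^{\,2}s\|^2+\|\db_p^{\,*}\db_ps\|^2
\leq C'\big(\|\db_ps\|^2+e^{-2hp}\|s\|^2\big)+\frac{\lambda p}2\,\|\db_ps\|^2.
\]
Hence $\|\db_ps\|\leq e^{-hp}\|s\|$ on $\mathcal W_p$ for large $p$. By the choice of $h$,
\[
\|e^{-pf}\db_ps\|\leq e^{-p}\|e^{-pf}s\|,\qquad s\in\mathcal W_p.
\]
Thus $\mathcal W_p$ meets trivially the subspace given by Lemma \ref{L:weyl}(i) for $q=0$ and the metrics $h_pe^{-2pf}$. It follows that $\dim\mathcal W_p\leq(M_0(\alpha_f)+o(1))p^n/n!$. We conclude by letting $p\to\infty$ and $\delta_1\searrow M_1(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:morse}]
Part (ii) follows from (i) and Lemma \ref{L:vol}. To prove (i), fix $f$ and $\delta>0$, and set $h=\osc f+1$. Take $K$ and the other data from Proposition \ref{P:weights}. Then take $\pi:Z\to X$ and $\rho$ from (C). With the notation of Lemma \ref{L:adiab}, put
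\[
\widetilde\alpha=\pi^*\alpha+\eta\xi,\qquad c_\eta=\tbinom{n+k}{k}\eta^k.
\]
We work on $Z$ with the form $\widetilde\alpha$, for a small fixed $\eta>0$.

\smallskip

\emph{Step 1. Negligible sets.} Pull back $V,\psi,\theta_i,U_i$ to $Z$. Properties (ii) and (iii) of Proposition \ref{P:weights} are preserved. By Lemma \ref{L:adiab}, property (i) holds with $c_\eta\delta$ in place of $\delta$ if $\eta$ is small. The proof of Theorem \ref{T:loc} then shows that $Z\setminus\pi^{-1}(K)$ is $(h,c_\eta\delta)$-negligible for every sequence verifying (B) on $(Z,\widetilde\alpha)$. By Lemma \ref{L:polar}, there is $t$ such that the same holds for every compact subset of $\pi^{-1}(K)\cap\{\rho<-t\}$.

\smallskip

\emph{Step 2. Choice of the sequence.} Let $e_1,\ldots,e_d$ be integral classes forming a basis of $\Lambda(\alpha)$, and write the class of $\alpha$ as $\sum a_le_l$. Represent $\pi^*e_l$ by a closed real $2$-form $\gamma_l$.

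The set $K_t=\pi^{-1}(K)\cap\{\rho\geq-t\}$ is compact. By (C), we have $\gamma_l^{0,2}=\db\zeta_l$ near $K_t$ for some $(0,1)$-forms $\zeta_l$. Multiply $\zeta_l$ by a cut-off function equal to $1$ near $K_t$, and replace $\gamma_l$ by $\gamma_l-d(\zeta_l+\overline\zeta_l)$. Now all the forms $\gamma_l^{0,2}$ vanish on an open set $G\supset K_t$.

The closed real form
\[
p\widetilde\alpha+\sum_{l=1}^d\big(\lfloor pa_l\rfloor-pa_l\big)\gamma_l+\big(\lfloor p\eta\rfloor-p\eta\big)\xi
\]
has integral cohomology class. So it is the Chern form of a unitary connection on a smooth line bundle $L_p$ over $Z$. This sequence verifies (B), and the $(0,2)$-part of its curvature vanishes on $G$.

\smallskip

\emph{Step 3. Conclusion.} The set $Z\setminus G$ is covered by $Z\setminus\pi^{-1}(K)$ and by the compact set $\pi^{-1}(K)\setminus G\subset\{\rho<-t\}$. By Step 1 it is $(h,2c_\eta\delta)$-negligible. Lemma \ref{L:compare} gives
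\[
M(\pi^*\alpha+\eta\xi)\leq M_0(\pi^*\alpha_f+\eta\xi)+2c_\eta\delta.
\]
Divide by $c_\eta$ and let $\eta\to0$. By Lemma \ref{L:adiab} we obtain $M(\alpha)\leq M_0(\alpha_f)+2\delta$, and $\delta>0$ was arbitrary.
\end{proof}

\section{Applications}\label{S:appl}

\subsection{Reduction to open K\"ahler manifolds}

\begin{proof}[Proof of Corollary \ref{C:red}]
The inequality is classical for $n=1$, so assume (A). Let $K=\{w\geq0\}$ be an $\alpha$-K\"ahler level set. Apply the hypothesis to $Y=\{\alpha_w>0\}$ and $\kappa=\alpha_w$.

Suppose that on an open set $G$ the class of $\alpha$ lies in the real span $N$ of finitely many first Chern classes of holomorphic line bundles on $G$. The classes of $H^2(X,\R)$ whose restriction to $G$ lies in $N$ form a subspace defined over $\Q$. Hence this subspace contains $\Lambda(\alpha)$. Since $N$ maps to zero in $H^2(G,\cO)$, the classes of $\Ob(\alpha)$ vanish on $G$. So (C) holds with $Z=X$, and Theorem \ref{T:morse} applies.
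\end{proof}

The hypothesis of Corollary \ref{C:red} holds, for instance, when $Y$ is Stein or quasi-projective. It also holds when the class of $\kappa$ contains a current supported in the polar set of a quasi-psh function. Such currents were already of interest in \cite{WN19}; see the discussion in \cite{To26}.

\subsection{Obstructions carried by negative curves}
The localization allows the obstruction to be carried by a set which is far from pluripolar.

\begin{Corollary}\label{C:lam}
Assume (A). Let $F\subset X$ be a compact set such that through each of its points there passes a germ of a smooth complex curve, contained in $F$, on which $\alpha\leq0$. If the classes of $\Ob(\alpha)$ vanish on $X\setminus F$, then the conclusions of Theorem \ref{T:morse} hold.
\end{Corollary}

\begin{proof}
Let $K=\{w\geq0\}$ be an $\alpha$-K\"ahler level set. If $K$ met $F$, then $w|_F$ would attain its maximum at a point of $K$. At that point $\alpha_w\leq0$ along the given curve, which is impossible. So $K\subset X\setminus F$, and (C) holds with $Z=X$ and $\rho=0$.
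\end{proof}

For example, let $X$ be the projectivization of a holomorphic vector bundle of rank at least two over an arbitrary compact complex manifold $B$. Let $\Sigma$ be the real codimension two skeleton of a triangulation of $B$. Then $B\setminus\Sigma$ has the homotopy type of a graph, and $H^2(X,\R)$ is generated by $H^2(B,\R)$ and $c_1(\cO_X(1))$. So Corollary \ref{C:lam} applies to every form $\alpha$ which is seminegative on the fibers over $\Sigma$.

\subsection{Obstructions killed by a coherent sheaf}
The last two statements do not need Theorem \ref{T:loc}. They adapt the projective bundle construction of \cite{LMMQ} to non-K\"ahler manifolds.

\begin{Corollary}\label{C:coh}
Assume (A). If there is an injection $\cO\to\cF$ into a coherent sheaf which maps $\Ob(\alpha)$ to zero in $H^2(X,\cF)$, then the conclusions of Theorem \ref{T:morse} hold.
\end{Corollary}

\begin{proof}
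Choose a modification $\nu:X'\to X$, with $X'$ smooth, such that $\nu^*\cF$ modulo torsion is a vector bundle $E$ \cite{Ro68}. Let $X_0\subset X$ be a dense Zariski open set over which $\nu$ is an isomorphism and $\cF$, $\cF/\cO$ are locally free. Let $Z$ be the bundle of lines in $E^*$. Let $Z_0\subset Z$ consist of the lines over $X_0$ which do not annihilate the section $1$ of $\cF$.

On $Z_0$, the tautological linear form gives a morphism from the pull-back of $\cF$ to $\cO$ which sends $1$ to $1$. Hence $H^2(X,\cO)\to H^2(Z_0,\cO)$ factors through $H^2(X,\cF)$, and it kills $\Ob(\alpha)$. The set $Z\setminus Z_0$ is a proper analytic subset, so it is the polar set of a quasi-psh function on $Z$. Thus $(X',\nu^*\alpha)$ verifies (C).

Morse integrals are unchanged by $\nu^*$, so Theorem \ref{T:morse}(i) holds on $X$. Part (ii) follows from Lemma \ref{L:vol}.
\end{proof}

\begin{Corollary}\label{C:symp}
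Let $X$ be a compact connected complex manifold of dimension $n=2k$ with a nondegenerate holomorphic $2$-form $\sigma$. Assume that $\dim H^2(X,\cO)=1$ and that $\int_X\beta^n\neq0$ for some closed real $(1,1)$-form $\beta$. Then \eqref{e:conj} holds for every $\alpha$.
\end{Corollary}

\begin{proof}
The class of $\beta$ in $H^1(X,\Omega^1_X)$ defines an extension $0\to\cO\to\cF\to T_X\to0$. Up to a nonzero constant, the connecting homomorphism sends $\sigma^{-1}\beta\in H^1(X,T_X)$ to the class of
\[
\gamma=\sum\sigma^{il}\beta_{i\bar\jmath}\,\beta_{l\bar m}\,d\bar z_j\wedge d\bar z_m.
\]
Taking Pfaffians shows that $\sigma^k\wedge\gamma^k$ is a nonzero constant multiple of $\beta^n$. By Stokes' theorem, $\gamma$ is not $\db$-exact, so its class spans $H^2(X,\cO)$. This class maps to zero in $H^2(X,\cF)$, and Corollary \ref{C:coh} applies.
\end{proof}

\end{document}
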